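# Zero-Delay Lossy Coding of Gauss–Markov Sources: Suboptimality of Convex Codecells and the Price of Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existence theory for optimal fixed-rate zero-delay codes of $\mathbb R^d$-valued Markov sources was developed for quantizers with convex codecells. Linder and Yüksel conjectured that this restriction loses optimality. The conjecture is proved here for Gaussian sources under quadratic distortion. For every alphabet size and every stable, slowly varying, well-conditioned source of large enough dimension, the best convex code exceeds the optimal distortion by a factor bounded away from one. For unstable sources the factor is unbounded. For isotropic sources coded at $\epsilon$ nats above the data-rate limit, it has exact order $1/\epsilon$ down to $\epsilon$ of order $(\log d)/d$, and so reaches order $d/\log d$. The same loss occurs in quantized linear quadratic control. The main tool is a converse for convex codes that strengthens the causal rate-distortion bound.

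**Index Terms:** Quantization, zero-delay coding, convex codecells, networked control systems.

## I. Introduction

A sensor in a feedback loop must describe each sample as it arrives, often with a fixed number of bits. This paper asks whether its quantizers can be taken to have convex cells.

The source is the $\mathbb R^d$-valued process
$$X_{t+1}=AX_t+W_t,\qquad t\ge0,\tag{1}$$
with i.i.d. noise $\{W_t\}$ independent of $X_0$. At time $t$ the encoder sends a symbol
$$q_t=\eta_t(q_{[0,t-1]},X_{[0,t]})\in\{1,\dots,M\},\qquad M\ge2,$$
over a noiseless channel, and the decoder outputs $U_t=\gamma_t(q_{[0,t]})$. Here $X_{[0,t]}=(X_0,\dots,X_t)$, and all maps are Borel. The distortion per coordinate is
$$D=\limsup_{T\to\infty}\frac1{Td}\sum_{t=0}^{T-1}\boldsymbol E\|X_t-U_t\|^2 .$$
Its infimum over all codes is denoted by $D^*$.

**Definition 1.** A code is *convex* if, for every $t$ and every value of $q_{[0,t]}$, the set of trajectories $x_{[0,t]}$ producing that value is convex. The infimum of the distortion over convex codes is denoted by $D^C$.

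Any policy that applies to $X_t$ a quantizer with convex cells, chosen from the past messages, is a convex code. Examples are nearest neighbor quantizers, predictive coders with interval cells, and all policies in the class $\mathbf\Pi_W^C$ of [1], [2]. We call $D^C/D^*$ the *price of convexity*.

### A. Brief literature review and contributions

Witsenhausen [3] and Walrand and Varaiya [4] showed that an optimal encoder needs only the current sample and its conditional law given the past messages. This turns code design into a Markov decision problem whose actions are quantizers. For finite alphabets, Wood, Linder and Yüksel [5] deduced the existence of globally optimal stationary codes.

For $\mathbb R^d$-valued sources, compactness of the action space was obtained by restricting the quantizers. Borkar, Mitter and Tatikonda [6] used nearest neighbor quantizers. Linder and Yüksel [2] and Ghomi, Linder and Yüksel [1] used convex codecells. The restriction is harmless for memoryless sources. For Markov sources, [2] conjectured that it causes a loss, on the evidence of examples in multiresolution scalar quantization [7], [8]. The question is left open in [1].

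A separate line of work bounds the distortion by the causal rate-distortion function [9]–[12]. That bound applies to all codes and cannot distinguish convex ones. General achievability bounds, including the recent one in [13], use variable-length codes and leave an additive gap of more than one bit per sample, which exceeds the entire rate when $M=2$. For unstable sources, the rate needed for finite distortion is known from [14], [15].

*Contributions:* We prove the conjecture of [2] and quantify the loss.

- Theorem 1 shows that the loss occurs throughout a class of stable Gaussian sources, for every $M$. These sources satisfy the assumptions of [1], so the policy proved there to be optimal in $\mathbf\Pi_W^C$ is not globally optimal.
- Theorem 2 treats isotropic sources. It gives a stable example with a loss above 15%, and determines the order of the price of convexity near the data-rate limit, where it is unbounded.
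- Theorem 3 is the converse behind these results. It holds for every nondegenerate Gauss–Markov source, in every dimension and at every rate.

The following ideas come from earlier work.

- Khina et al. [16] used the fact that interval quantizers keep the predictor log-concave. The factor $2/\pi$ in Theorem 2 is familiar from sign-of-innovation filtering [17].
- Lemma 3 combines Eldan's stochastic localization [18] with the martingale approach to Gaussian isoperimetry of Barthe and Maurey [19].
- Block codes are known to approach the causal rate-distortion function for many independent components [10]. Our nonconvex codes spread such a block over time. They use the likelihood encoder [20], [21] and an adaptive range as in [14].

Section II collects supporting results. Section III states and proves the main theorems. Appendix A lists the published results that we use, and Appendix B proves the lemmas of Section II.

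## II. Preliminaries and Some Supporting Results

Logarithms are natural, $R=\log M$, and $\mathcal F_t=\sigma(q_{[0,t-1]})$. The transpose of $A$ is $A'$ and its operator norm is $\|A\|$. Throughout, $G$ is a standard normal vector independent of everything else. We write $x\asymp y$ if $x/y$ lies between two positive absolute constants.

A density is *$\lambda$-log-concave* if it equals $e^{-\lambda\|x\|^2/2}$ times a log-concave function.

**Lemma 1.** Let $X_{[0,t]}$ be a nondegenerate Gaussian vector. Under a convex code, the conditional density of $X_t$ given $\mathcal F_t$ is log-concave. If $X_t\sim N(0,vI)$, it is $(1/v)$-log-concave.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put $\mathcal I=\varphi\circ\Phi^{-1}$. This function is concave on $[0,1]$, symmetric about $1/2$, and zero at the endpoints. It satisfies $\mathcal I\,\mathcal I''=-1$, and $\mathcal I(p)\asymp p\sqrt{\log(1/p)}$ on $(0,1/2]$. Also,
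$$\mathcal I(p)^2\le\tfrac2\pi\,p(1-p),\tag{2}$$
which expresses the optimality of the sign among binary quantizers of a normal variable. For a probability vector $p=(p_1,\dots,p_M)$, let $\Psi(p)=\sum_i\mathcal I(p_i)$.

**Lemma 2.** If $X$ is $\lambda$-log-concave and $B$ is any event, then
$$\|\operatorname{Cov}(1_B,X)\|\le\mathcal I(P(B))/\sqrt\lambda .$$

The next lemma says that, for a log-concave vector, the uncertainty about a message decays at most linearly in the amplitude of the observation noise.

**Lemma 3.** Let $X$ be log-concave, and let $q\in\{1,\dots,M\}$ be jointly distributed with $X$. Let $p^{(s)}$ be the conditional law of $q$ given $X+\sqrt s\,G$. Then $s^{-1/2}\boldsymbol E\,\Psi(p^{(s)})$ is nonincreasing in $s>0$.

**Lemma 4.** There are absolute constants $C_1,C_2$ such that every probability vector $p$ on $M\ge2$ points satisfies
$$\Psi(p)\le C_1H(p),\qquad H(p)\le C_2\sqrt R\,\Psi(p)+R/5 .$$

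For a density $f$ on $\mathbb R$, let $\Lambda(f)=(\int f^{1/3})^3$ be the Panter–Dite functional of high-resolution quantization.

**Lemma 5.** If $f$ is log-concave on $\mathbb R$, then $\Lambda(f)\asymp\operatorname{Var}(f)$. If $\varphi_\tau$ is the $N(0,\tau^2)$ density, then
$$\sqrt{\Lambda(f*\varphi_\tau)}\le\sqrt{\Lambda(f)}+C\tau$$
with an absolute constant $C$.

## III. The Price of Convexity for Linear Systems under Quadratic Cost

The following assumption is in force from now on.

**Assumption 1.** In (1), $A$ is invertible and $W_t\sim N(0,\Sigma)$ with $\Sigma\succ0$. If $\|A\|<1$, then $X_0$ has the stationary law $N(0,K_\infty)$. Otherwise $X_0\sim N(0,\Sigma)$.

For a parameter $L\ge1$, we consider the following class of stable sources.

**Assumption 2.**
$$\|A-I\|\le\frac Ld,\qquad \|A\|\le1-\frac1{Ld},\qquad \frac1{Ld}I\preceq\Sigma\preceq\frac Ld I .$$

Such sources arise by sampling a well-conditioned, dissipative, $d$-dimensional linear diffusion at intervals of length $1/d$. The channel then carries one symbol per coordinate per unit time. No symmetry or independence between coordinates is required.

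**Theorem 1.** For every $M\ge2$ and $L\ge1$ there are $\delta>0$ and $d_0$ such that every source of dimension $d\ge d_0$ satisfying Assumption 2 has
$$D^C\ge(1+\delta)D^*>0 .$$

**Theorem 2.** Let $A=e^{\kappa/d}I$ and $\Sigma=I/d$, and put $\epsilon=\log M-\kappa$.

(i) Let $M=2$ and $\kappa<0$, and let $v=1/(d(1-e^{2\kappa/d}))$ be the variance of each coordinate. Then, for every $d$,
$$\tfrac2\pi(1-e^{2\kappa})\,v^2\le v-D^C\le\tfrac2\pi\,v^2,\tag{3}$$
while $D^*\to1/(2\epsilon)$ as $d\to\infty$. In particular, if $\kappa=-1.2$, then $D^C>1.15\,D^*$ for all large $d$.

(ii) There are $c,C>0$, depending only on $M$, such that for all $d$ and all $0<\epsilon\le1/2$,
$$c\,\epsilon^{-2}\le D^C\le C\epsilon^{-2}.\tag{4}$$
If moreover $d\ge2$ and $\epsilon\ge C(\log d)/d$, then
$$c\,\epsilon^{-1}\le D^*\le C\epsilon^{-1}.\tag{5}$$

Taking $\epsilon=C(\log d)/d$ gives a price of convexity of order $d/\log d$. The upper bounds on $D^C$ in Theorem 2 are achieved by policies in $\mathbf\Pi_W^C$, so the theorem also holds for the optimum over that class.

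**Corollary 1.** With $A,\Sigma$ as in Theorem 2(ii), consider the plant $x_{t+1}=Ax_t+u_t+W_t$, where the control $u_t$ is a function of $q_{[0,t]}$. Let the cost be the long-run average of $\boldsymbol E\|x_t\|^2/d$. For $\epsilon=C(\log d)/d$ and large $d$, restricting the encoder to convex codecells multiplies the optimal cost by a factor of order $d/\log d$.

*Proof.* The state $x_t$ differs from the uncontrolled state $X_t$ by a function of the past messages, so convexity of cells is the same in both problems. Also $x_{t+1}=A(X_t-U_t)+W_t$, where $U_t=-\sum_{j\le t}A^{t-j-1}u_j$ can be any function of $q_{[0,t]}$. The cost therefore equals $e^{2\kappa/d}D+1/d$, and (4) and (5) apply. ∎

We first prove the converse, then construct the nonconvex codes, and finally prove Theorems 1 and 2.

### A. A Converse for Convex Codes

For $K\succeq0$ and $s\ge0$ with $K+sI\succ0$, define
$$r_s(K)=\frac12\log\frac{\det(AKA'+\Sigma+sI)}{\det(K+sI)} .$$
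The quantity $r_0(K)$ is the usual causal rate-distortion expression for an error covariance $K$ [11].

**Theorem 3.** There is an absolute constant $c_0>0$ with the following property. For every code with distortion $D<\infty$ there is a matrix $K\succeq0$ such that
$$\operatorname{tr}K\le dD,\qquad K\preceq AKA'+\Sigma,$$
and, for every $s>0$ with $sAA'\preceq\Sigma+sI$,
$$R\ge r_s(K).\tag{6}$$
Put $\mathcal E=\operatorname{tr}\Sigma+(\|A\|^2-1)^+dD$. If the code is convex and also $s\le2\mathcal E/R$, then
$$R\ge r_s(K)+c_0R\sqrt{s/\mathcal E}.\tag{7}$$

For small $s$, replacing $r_0$ by $r_s$ loses an amount of order $s$, whereas the last term of (7) has order $\sqrt s$. This difference is the source of the gap.

*Proof.* Let $K_t$ be the covariance of $X_t-\boldsymbol E[X_t|\mathcal F_{t+1}]$. Choose a sequence of horizons $T\to\infty$ along which $T^{-1}\sum_{t<T}K_t$ converges, and call the limit $K$. Then $\operatorname{tr}K\le dD$. Averaging $K_{t+1}\preceq AK_tA'+\Sigma$ gives $K\preceq AKA'+\Sigma$.

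Split the entropy of each message as
$$H(q_t|\mathcal F_t)=\iota_t(s)+\omega_t(s),$$
where
$$\iota_t(s)=I(q_t;X_t+\sqrt s\,G\,|\,\mathcal F_t),\qquad \omega_t(s)=H(q_t\,|\,X_t+\sqrt s\,G,\mathcal F_t).$$
All three terms lie in $[0,R]$. A bar will denote the limit of a time average along the chosen horizons, after passing to a further subsequence if necessary. Thus
$$R\ge\bar H=\bar\iota(s)+\bar\omega(s).$$

We have $\iota_t(s)=h(X_t+\sqrt sG|\mathcal F_t)-h(X_t+\sqrt sG|\mathcal F_{t+1})$. Since $\operatorname{tr}K_{T-1}=O(T)$, the entropy $h(X_T+\sqrt sG|\mathcal F_T)$ is at most $O(\log T)$. It is also at least $h(\sqrt sG)$. Shifting the index therefore shows that $\bar\iota(s)$ is the limiting time average of
$$\Delta_t(s)=h(AX_t+W_t+\sqrt sG\,|\,\mathcal F_{t+1})-h(X_t+\sqrt sG\,|\,\mathcal F_{t+1}).$$

*Step 1: a lower bound on $\bar\iota$.* Suppose that $\Gamma=\Sigma+sI-sAA'\succeq0$. The vector $W_t+\sqrt sG$ is independent of $(X_t,\mathcal F_{t+1})$. It has the law of $\sqrt sAG+Z$, where $Z\sim N(0,\Gamma)$ is independent of everything else. Hence
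$$\Delta_t(s)=\log|\det A|+I\big(Z;A(X_t+\sqrt sG)+Z\,\big|\,\mathcal F_{t+1}\big).$$
Draw $t$ uniformly from $\{0,\dots,T-1\}$ and include it in the conditioning. Subtract the conditional mean of $X_t$, and then drop the conditioning. The last step cannot increase the mutual information, because $Z$ is independent of the conditioning variables. Now (A3) gives, in the limit,
$$\bar\iota(s)\ge\log|\det A|+\frac12\log\frac{\det(A(K+sI)A'+\Gamma)}{\det(A(K+sI)A')}=r_s(K).\tag{8}$$
This proves (6).

*Step 2: an upper bound on $\bar\iota$.* Let $s>0$ be arbitrary, and write $\psi(Y)=I(Y;Y+\sqrt sG|\mathcal F_{t+1})$. Then $\Delta_t(s)=\psi(AX_t+W_t)-\psi(X_t)$. First,
$$\psi(AX_t+W_t)-\psi(AX_t)\le I(W_t;W_t+\sqrt sG)\le\frac{\operatorname{tr}\Sigma}{2s}.$$
Next let $\alpha=\max\{1,\|A\|\}$. The observation $AX_t+\sqrt sG$ can be simulated from $\alpha X_t+\sqrt sG$ by applying $A/\alpha$ and adding independent noise. By data processing and (A4),
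$$\psi(AX_t)\le\psi(\alpha X_t)\le\psi(X_t)+\frac{(\alpha^2-1)\operatorname{tr}K_t}{2s}.$$
Consequently,
$$\bar\iota(s)\le\frac{\mathcal E}{2s}.\tag{9}$$

*Step 3: convexity.* Let $s$ satisfy both conditions of the theorem, and put $s_1=2\mathcal E/R\ge s$. If $r_s(K)<R/2$, then (7) holds for any $c_0\le1/4$, since $s/\mathcal E\le2/\log2$.

Otherwise (8) gives $\bar H\ge R/2$, and (9) gives $\bar\iota(s_1)\le R/4$. Hence $\bar\omega(s_1)\ge R/4$.

Let $\Psi_t(s)$ be the expectation of $\Psi$ at the conditional law of $q_t$ given $(X_t+\sqrt sG,\mathcal F_t)$. By Lemma 1, we may apply Lemma 3 conditionally on $\mathcal F_t$. Together with Lemma 4, this gives
$$C_1\omega_t(s)\ge\Psi_t(s)\ge\sqrt{\frac s{s_1}}\,\Psi_t(s_1)\ge\sqrt{\frac s{s_1}}\;\frac{\omega_t(s_1)-R/5}{C_2\sqrt R}.$$
Averaging over $t$ yields
$$\bar\omega(s)\ge\frac{R}{20\sqrt2\,C_1C_2}\sqrt{\frac s{\mathcal E}} .$$
Adding (8) proves (7). ∎

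### B. Codes with Nonconvex Cells

Both codes in this subsection quantize the whole state once per block and send the index one symbol at a time. A partly transmitted index identifies a union of many cells, which need not be convex.

**Lemma 6.** Fix $M$, $L$ and $\beta,\zeta>0$. For all large enough $d$, the following holds for every source satisfying Assumption 2. If $P\succ0$ satisfies
$$P\preceq APA'+\Sigma\qquad\text{and}\qquad r_0(P)\le R-\beta,$$
then $D^*\le\operatorname{tr}P/d+\zeta$.

*Proof.* Assumption 2 gives $K_\infty\preceq L^2I$ and $\operatorname{tr}\Sigma\le L$. Let $n=\lceil d^{2/3}\rceil$ and $B=A^n$.

Define $P_0=P$ and $P_{j+1}=AP_jA'+\Sigma$. This sequence increases to $K_\infty$. The function
$$r_0(Q)=\log|\det A|+\tfrac12\log\det\big(I+Q^{-1}A^{-1}\Sigma(A')^{-1}\big)\tag{10}$$
is nonincreasing in $Q$. Therefore
$$\frac12\log\frac{\det P_n}{\det P}=\sum_{j<n}r_0(P_j)\le n(R-\beta).\tag{11}$$
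Put $F=P_n-P\succeq0$ and $S_k=P_n+B^k(K_\infty-P_n)(B')^k$.

*An ideal system.* Start from $\hat X_0=0$, and let $e_k=X_{kn}-\hat X_k$. Pass $e_k$ through the Gaussian test channel for which
$$e_k=y_k+\xi_k,\qquad y_k\sim N(0,F),\quad \xi_k\sim N(0,S_k-F),$$
with $y_k$ and $\xi_k$ independent. Set $\hat X_{k+1}=B(\hat X_k+y_k)$. By induction, $e_k\sim N(0,S_k)$ and $e_k$ is independent of $y_{[0,k-1]}$.

Since $S_k-F\succeq P$, (11) gives $I(y_k;e_k)\le n(R-\beta)$. If $\rho_i$ are the canonical correlations of this Gaussian pair, its information density has variance
$$\sum_i\rho_i^2\le-\sum_i\log(1-\rho_i^2)=2I(y_k;e_k)\le2nR .$$

*The code.* For block $k$, draw a fresh codebook of $M^n$ independent $N(0,F)$ vectors. At time $kn$, select a codeword $y$ with probability proportional to the $N(y,S_k-F)$ density at $e_k$. Send its index during the block and use it as $y_k$.

Apply (A6) with threshold $n(R-\beta/2)$, together with Chebyshev's inequality. For an input $e_k\sim N(0,S_k)$, the resulting law of $(e_k,y_k)$ is within total variation
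$$\delta_n=\frac{8R}{n\beta^2}+e^{-n\beta/4}$$
of the ideal law.

Fix a constant $\Theta$ and run $m=\lceil\Theta d/n\rceil$ blocks. Coupling block by block, the real and ideal systems agree throughout, except with probability at most $m\delta_n=O(d/n^2)=o(1)$.

At time $kn+j$, $0\le j<n$, the decoder outputs $A^j\hat X_k$, replaced by $0$ if its norm exceeds $2L\sqrt d$. In the ideal system, $A^j\hat X_k$ is centered Gaussian with covariance at most $L^2I$, so the replacement has probability $o(1)$. Without replacement, the ideal squared error has mean at most
$$\operatorname{tr}S_k+nL\le\operatorname{tr}P+2nL+dL^2e^{-2kn/(Ld)}.$$
For large $d$, the average of the last term over $k<m$ is at most $dL^3/\Theta$.

In the real system, $\|X_t-U_t\|^2/d\le2\|X_t\|^2/d+8L^2$, which has a second moment bounded in terms of $L$. By the Cauchy–Schwarz inequality, the exceptional events add $o(1)$ to the distortion. The mean distortion over the $m$ blocks is thus at most
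$$\operatorname{tr}P/d+L^3/\Theta+o(1),$$
uniformly over the sources and matrices $P$ considered.

Take $\Theta=2L^3/\zeta$. Fix a realization of the codebooks and the encoder's randomness that does at least as well as the mean. Restart this deterministic code every $mn$ steps. By stationarity, every cycle has the same distortion. ∎

For unstable sources a restart is not available, so we use an adaptive range.

**Lemma 7.** In the setting of Theorem 2(ii), there is $C=C(M)$ such that $D^*\le C/\epsilon$ whenever $d\ge2$ and $C(\log d)/d\le\epsilon\le1/2$.

*Proof.* Constants in this proof depend only on $M$. By enlarging $C$, we may assume that $d$ is large and that $\epsilon\ge16(\log d)/d$.

Use blocks of length $d$, and let $b=e^\kappa\le M$. Then $X_{(k+1)d}=bX_{kd}+Z_k$, where $Z_k\sim N(0,\tau^2I)$ and $1\le\tau^2\le M^2$. Put
$$u=\tau\sqrt d,\qquad \theta=d^{8/d}/M<1 .$$
Then $b^2\theta^2\le e^{-\epsilon}$, $\boldsymbol E\|Z_k\|^2=u^2$ and $\boldsymbol E\|Z_k\|^4\le3u^4$.

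Encoder and decoder share a prediction $\hat X_k$ and a range $\rho_k\ge u$, starting from $\hat X_0=0$ and $\rho_0=u$. Write $e=X_{kd}-\hat X_k$ and $\rho=\rho_k$.

- If $\|e\|\le\rho$, let $g$ be the least positive multiple of $\rho/d^4$ with $g\ge\|e\|$. Cover the ball of radius $g$ by balls of radius $\theta g$. Send $g$ and a center $\hat e$ with $\|e-\hat e\|\le\theta g$. Set $\rho_{k+1}=d(g+u)$.
- If $\|e\|>\rho$, send an overflow message. Set $\hat e=0$ and $\rho_{k+1}=d\rho$.

In both cases, $\hat X_{k+1}=b(\hat X_k+\hat e)$. By (A7), the number of messages is at most $1+Cd^{4+5/2}\theta^{-d}\le M^d$, so a message fits in one block.

Define
$$V_k=\|e\|^2+d^{-4}\rho^2+M^2\|e\|^4/\rho^2 .$$
The expectations in the next two displays are conditional on $(e,\rho)$.

In the first case, $g\le\|e\|+d^{-4}\rho$, so $g^2\le(1+d^{-4})V_k$ by Cauchy–Schwarz. The next error has second moment at most $b^2\theta^2g^2+u^2$ and fourth moment at most $C(g+u)^4$. Hence
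$$\boldsymbol EV_{k+1}\le b^2\theta^2g^2+u^2+Cd^{-2}(g+u)^2 .$$
In the second case, $Q=\|e\|^4/\rho^2$ satisfies $u^2\le\rho^2\le\|e\|^2\le Q\le\theta^2V_k$. Hence
$$\boldsymbol EV_{k+1}\le(b^2+Cd^{-2})Q+u^2 .$$

In either case the bound is at most $(e^{-\epsilon}+Cd^{-2})V_k+Cu^2$. It follows that $\limsup_k\boldsymbol EV_k\le Cd/\epsilon$.

At time $kd+j$, $0\le j<d$, the decoder outputs $e^{\kappa j/d}\hat X_k$. Its mean squared error per coordinate is at most $M^2(\boldsymbol EV_k/d+1)$, which proves the lemma. ∎

### C. Proof of Theorem 1

The plan is to read off, from any convex code, a smaller covariance that Lemma 6 can achieve.

Let $d\ge2(R+2L)$. Assumption 2 gives
$$\frac1L\le\operatorname{tr}\Sigma\le L,\qquad -2L\le\log|\det A|\le0,\qquad 0\preceq I-AA'\preceq\frac{2L}dI\preceq2L^2\Sigma .$$
In Theorem 3 we therefore have $\mathcal E=\operatorname{tr}\Sigma$, and (6) holds for every $s>0$.

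Consider any code with distortion $D<\infty$. Let $K$ be the matrix from Theorem 3, and put $Q=K+sI$. Since $AA'\preceq I$,
$$r_0(Q)\le r_s(K)\le R .$$
By (10) and Jensen's inequality over the eigenvalues of $Q$,
$$R+2L\ge\frac d2\log\Big(1+\frac1{Ld(D+s)}\Big).$$
Letting $s\downarrow0$ shows that
$$D\ge D_0:=\frac1{4L(R+2L)}.$$
In particular, $D^*>0$.

Now suppose that the code is convex. Set
$$\mu=(2L^2+4/D_0)\,s,\qquad \beta=\tfrac12c_0R\sqrt{s/L}.$$
Since $\mu$ is linear in $s$ and $\beta$ is proportional to $\sqrt s$, we can fix $s>0$, depending only on $M$ and $L$, so that
$$s\le\frac2{LR},\qquad \mu\le\frac12,\qquad 2\mu(R+2L)\le\beta .$$
Then (7) gives $r_0(Q)\le R-2\beta$.

Let $P=(1-\mu)Q$. We check the hypotheses of Lemma 6. First,
$$APA'+\Sigma-P=(1-\mu)(AKA'+\Sigma-K)+\mu\Sigma-(1-\mu)s(I-AA')\succeq(\mu-2L^2s)\Sigma\succeq0 .$$
Second, $\log(1+x/(1-\mu))\le\log(1+x)/(1-\mu)$ for $x\ge0$. Applying this in (10) gives
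$$r_0(P)\le r_0(Q)+\frac\mu{1-\mu}\big(r_0(Q)-\log|\det A|\big)\le R-\beta .$$

Finally, $s\le\mu D/4$, so
$$\operatorname{tr}P/d\le(1-\mu)(D+s)\le(1-3\mu/4)D .$$
Apply Lemma 6 with $\zeta=\mu D_0/4$. For all $d\ge d_0(M,L)$ it gives $D^*\le(1-\mu/2)D$. Taking the infimum over convex codes proves the theorem with $\delta=\mu/2$. ∎

### D. Proof of Theorem 2

Write $a=e^{\kappa/d}$. For small $s$, the function $x\mapsto\log\frac{a^2x+1/d+s}{x+s}$ is convex and nonincreasing. Apply Jensen's inequality to the eigenvalues of $K$ in (6), and let $s\downarrow0$. This recovers the classical bound
$$D^*\ge\frac1{d(M^{2/d}-a^2)}\ge\frac{M^{-2/d}}{2\epsilon}.\tag{12}$$

*Part (i).* For large $d$, the source satisfies Assumption 2 with $L$ depending only on $\kappa$. Fix $p$ with $1/(2\epsilon)<p<1/(2|\kappa|)$. Then $P=pI$ satisfies $P\preceq APA'+\Sigma$ for large $d$, and $r_0(P)\to\kappa+1/(2p)<R$. Lemma 6 and (12) show that $D^*\to1/(2\epsilon)$.

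Now take a convex code. Let
$$m_t=\boldsymbol E[X_t|\mathcal F_{t+1}]-\boldsymbol E[X_t|\mathcal F_t],\qquad p_t=P(q_t=1|\mathcal F_t).$$
If $p_t\in\{0,1\}$, then $m_t=0$. Otherwise Lemmas 1 and 2 and inequality (2) give
$$\boldsymbol E\big[\|m_t\|^2\,\big|\,\mathcal F_t\big]=\frac{\|\operatorname{Cov}(1_{\{q_t=1\}},X_t|\mathcal F_t)\|^2}{p_t(1-p_t)}\le\frac{2v}\pi .$$
By orthogonality, $z_t=\boldsymbol E\|\boldsymbol E[X_t|\mathcal F_{t+1}]\|^2$ satisfies $z_t=a^2z_{t-1}+\boldsymbol E\|m_t\|^2$, with $z_{-1}=0$. Hence
$$z_t\le\frac{2v}{\pi(1-a^2)}=\frac2\pi\,dv^2 .$$
The minimum mean squared error at time $t$ is $dv-z_t$. This proves the right inequality in (3).

For the left inequality, send the signs of the coordinates in cyclic order. A sign sent $j$ steps ago reduces the error variance of its coordinate by $2va^{2j}/\pi$. The average over $0\le j<d$ is $\frac2\pi(1-e^{2\kappa})v^2$.

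For $\kappa=-1.2$, we have $v\to1/2.4$. Thus $\liminf_dD^C\ge0.306$, while $\lim_dD^*<0.265$. This gives the stated ratio.

*Part (ii).* Constants now depend only on $M$. The bounds (5) are (12) and Lemma 7.

For the lower bound in (4), take $s=1/(d(a^2-1))$. Then
$$sAA'=\Sigma+sI,\qquad r_s(K)=\kappa,\qquad \mathcal E=1+D/s .$$
Also $M^{-2}\le s\le1/(2\kappa)\le2/R$, because $\kappa\ge R-1/2\ge R/4$. Hence (7) applies and gives $\epsilon\ge c_0Rs/\sqrt{s+D}$. Equivalently,
$$D+s\ge(c_0Rs/\epsilon)^2 .$$
By (12), $s\le CD$. Therefore $D\ge c\,\epsilon^{-2}$.

For the upper bound in (4), visit the coordinates cyclically and code each one separately. At a visit, let $f$ be the conditional density of that coordinate given the past messages. Divide the line into $M$ intervals on which $\int f^{1/3}$ takes equal values, and send the interval containing the coordinate. This policy belongs to $\mathbf\Pi_W^C$, and $f$ is always log-concave.

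Let $p_i$ be the probability of interval $i$, and let $f_i$ be the density conditioned on it. Then $p_i\Lambda(f_i)=\Lambda(f)/M^3$, so
$$\sum_ip_i\Lambda(f_i)=\Lambda(f)/M^2 .$$
Before the next visit, the coordinate is multiplied by $e^\kappa$, which multiplies $\Lambda$ by $e^{2\kappa}$. It also receives independent Gaussian noise of variance at most $M^2$.

Let $\Lambda_k$ be the value of $\Lambda(f)$ at the $k$th visit. Lemma 5 and Minkowski's inequality give
$$\sqrt{\boldsymbol E\Lambda_{k+1}}\le e^{-\epsilon}\sqrt{\boldsymbol E\Lambda_k}+C .$$
Thus $\limsup_k\boldsymbol E\Lambda_k\le C\epsilon^{-2}$. By Lemma 5, the mean squared error of the coordinate between visits $k$ and $k+1$ is at most $C(\boldsymbol E\Lambda_k+1)$. This completes the proof. ∎

## IV. Conclusion

Convex codecells are suboptimal for zero-delay coding, even for Gaussian sources with quadratic distortion. The loss holds throughout the stable class of Assumption 2 in large dimension. For unstable sources it can be of order $d/\log d$, in coding and in closed-loop control. The converse uses convexity only through log-concavity of the predictor. In these regimes, a nearly optimal code must therefore produce predictors that are not log-concave.

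The separation proved here requires large dimension. We have not determined whether interval cells are optimal for scalar Gauss–Markov sources, or the smallest dimension in which convexity causes a loss.

## Appendix A: Auxiliary Results

**(A1)** [22] Marginals of log-concave functions are log-concave. In particular, convolution preserves log-concavity, and marginals of $\lambda$-log-concave densities are $\lambda$-log-concave.

**(A2)** [23] For $\lambda>0$, the increasing map carrying $N(0,1)$ to a $\lambda$-log-concave law on $\mathbb R$ is $\lambda^{-1/2}$-Lipschitz.

**(A3)** [24] If $Z\sim N(0,\Gamma)$ is independent of $Y$ and $\operatorname{Cov}Y=Q\succ0$, then $I(Z;Y+Z)\ge\frac12\log\det(I+Q^{-1}\Gamma)$.

**(A4)** [25] If $X$ has a finite second moment, the derivative of $I(X;\sqrt\lambda X+G)$ in $\lambda$ is half the minimum mean squared error. It is therefore at most $\frac12\operatorname{tr}\operatorname{Cov}X$.

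**(A5)** [26, Ch. 8] Let $X$ have a finite second moment, let $B$ be an event, and let $\mathcal B$ be a standard Brownian motion independent of both. Put $Y_\lambda=\lambda X+\mathcal B_\lambda$. Then $P(B|Y_{[0,\lambda]})=P(B|Y_\lambda)$ is a continuous martingale, whose quadratic variation has rate $\|\operatorname{Cov}(1_B,X|Y_\lambda)\|^2$.

**(A6)** [20], [21] Let $(y,e)$ have information density $\imath$. Draw $N$ independent codewords from the law of $y$, and draw $e$ independently from its own law. Select a codeword with probability proportional to the conditional density of $e$ given that codeword. For every real $z$, the joint law of the selected codeword and $e$ is within total variation $P(\imath>z)+\frac12\sqrt{\exp(z)/N}$ of the law of $(y,e)$.

**(A7)** [27] There is an absolute constant $C$ such that, for $d\ge9$ and $1<\rho<d$, a ball of radius $\rho$ in $\mathbb R^d$ can be covered by $Cd^{5/2}\rho^d$ unit balls.

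**(A8)** [28] A log-concave density $f$ on $\mathbb R$ with mean zero and variance one satisfies $\sup f\ge c$ and $f(x)\le Ce^{-c|x|}$, with absolute constants.

## Appendix B

*Proof of Lemma 1.* A message history of positive probability is an event $\{X_{[0,t-1]}\in\mathcal C\}$ with $\mathcal C$ convex. The conditional density of $X_t$ is its Gaussian density multiplied by a constant and by $P(X_{[0,t-1]}\in\mathcal C\,|\,X_t=x)$. Given $X_t=x$, the past is an affine function of $x$ plus a Gaussian vector whose law does not depend on $x$. The last factor is therefore log-concave in $x$, by (A1). ∎

*Proof of Lemma 2.* Let $p=P(B)\in(0,1)$, and let $w$ be a unit vector. By (A1) and (A2), $w'X=T(\xi)$, where $\xi$ is standard normal and $T$ is increasing and $\lambda^{-1/2}$-Lipschitz. Let $B_*=\{\xi>\Phi^{-1}(1-p)\}$. Then
$$\operatorname{Cov}(1_B,T(\xi))\le\operatorname{Cov}(1_{B_*},T(\xi))\le\lambda^{-1/2}\operatorname{Cov}(1_{B_*},\xi)=\lambda^{-1/2}\mathcal I(p).$$
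The first inequality holds because $B_*$ collects the largest values of $T(\xi)$ among events of probability $p$. The second holds because $1_{B_*}$ and $\lambda^{-1/2}\xi-T(\xi)$ are both nondecreasing in $\xi$. Take the supremum over $w$. ∎

*Proof of Lemma 3.* Fix $i$ with $0<P(q=i)<1$; the other indices contribute zero. In the notation of (A5), observing $Y_\lambda$ is equivalent to observing $X+\sqrt sG$ with $s=1/\lambda$. Put
$$p_\lambda=P(q=i|Y_\lambda),\qquad \chi_\lambda=\operatorname{Cov}(1_{\{q=i\}},X|Y_\lambda).$$
Bayes' formula shows that $p_\lambda\in(0,1)$.

If $f$ is the density of $X$, its conditional density given $Y_\lambda$ is proportional to $f(x)\exp(Y_\lambda'x-\lambda\|x\|^2/2)$. This is $\lambda$-log-concave, so Lemma 2 gives $\|\chi_\lambda\|^2\le\mathcal I(p_\lambda)^2/\lambda$.

By Itô's formula, (A5) and $\mathcal I''=-1/\mathcal I$, the process $\sqrt\lambda\,\mathcal I(p_\lambda)$ has drift
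$$\frac{\mathcal I(p_\lambda)}{2\sqrt\lambda}-\frac{\sqrt\lambda\,\|\chi_\lambda\|^2}{2\,\mathcal I(p_\lambda)}\ge0 .$$
It is a local submartingale that is bounded on compact subintervals of $(0,\infty)$, and hence a submartingale. Take expectations and sum over $i$. ∎

*Proof of Lemma 4.* If $p_i\le1/2$, then $\mathcal I(p_i)\le Cp_i\log(1/p_i)$. At most one index has $p_i>1/2$. For that index, symmetry and concavity give
$$\mathcal I(p_i)=\mathcal I(1-p_i)\le\sum_{j\ne i}\mathcal I(p_j).$$
This proves the first inequality.

For the second, bound each term of $H(p)$ according to the size of $p_i$.

- If $M^{-6}\le p_i\le1/2$, then $p_i\log(1/p_i)\le C\sqrt{6R}\,\mathcal I(p_i)$.
- If $p_i>1/2$, then $p_i\log(1/p_i)\le1-p_i\le C\,\mathcal I(p_i)$.
- The terms with $p_i<M^{-6}$ sum to at most $6RM^{-5}<R/5$.

Since $R\ge\log2$, the claim follows. ∎

*Proof of Lemma 5.* By scaling, (A8) and the inequality $\int f^{1/3}\ge(\sup f)^{-2/3}$,
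$$\Lambda(f)\asymp\operatorname{Var}(f)\asymp(\sup f)^{-2}.$$
If $\tau^2\ge\Lambda(f)$, the second claim follows because variances add.

Suppose that $\tau^2<\Lambda(f)$. Let $Z\sim N(0,\tau^2)$, and let $J_y$ be the interval $\{f^{1/3}>y\}$. Minkowski's integral inequality gives
$$(f*\varphi_\tau)^{1/3}(x)=\big\|f^{1/3}(x-Z)\big\|_{L^3}\le\int_0^{(\sup f)^{1/3}}P(x-Z\in J_y)^{1/3}\,dy .$$
For any interval $J$, the Gaussian tail bound gives $\int P(x-Z\in J)^{1/3}dx\le|J|+C\tau$. Therefore
$$\int(f*\varphi_\tau)^{1/3}\le\int f^{1/3}+C\tau(\sup f)^{1/3}\le\Big(1+\frac{C\tau}{\sqrt{\Lambda(f)}}\Big)\int f^{1/3}.$$
Raise both sides to the power $3/2$ and use $\tau<\sqrt{\Lambda(f)}$. ∎
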